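\documentclass[a4paper,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Tension of realistic SO(10) SUSY cosmic strings beyond the abelian ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the strings of the supersymmetric SO(10) model with Higgs fields $\mathbf{210}+\mathbf{126}+\overline{\mathbf{126}}$ and $F$-term hybrid inflation, broken through the left-right group. Their energy per unit length has been computed with an abelian ansatz, and found close to the abelian Higgs value when the scale $M$ of string formation lies well below the unification scale $m$. We show that the lightest strings behave differently. The infimum of the energy over all topologically non trivial configurations, with no ansatz and no truncation of the field content, is $\pi^3M^2/[4\ln(m/M)]$ at leading order in $m/M\to\infty$, for any fixed nonzero couplings. Its ratio to the abelian value thus tends to zero. We also give an explicit upper bound on this infimum and two-sided bounds on the abelian tension, valid for all real or complex couplings.
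\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Cosmic strings form at the end of hybrid inflation in most supersymmetric (SUSY) Grand Unified Theories (GUTs)~\cite{JRS}. Observations constrain their energy per unit length $U$. Turning such a constraint into information on the GUT requires the relation between $U$ and the parameters of the Lagrangian, which is usually borrowed from the abelian Higgs toy model.

Allys tested this relation in a general framework~\cite{Allys1}, and then in a complete SO(10) model~\cite{Allys2}. Keeping the fields which are singlets of the Standard Model (SM), he found perturbatively and numerically that $U$ exceeds the toy-model value $U_0$ by a relative amount of order $\eta^2M^2/(60m^2)$ at large $m/M$. Here $m$ and $M$ are the scales of the two steps of Spontaneous Symmetry Breaking (SSB), and $\eta$ couples the two Higgs sectors. Configurations outside this ansatz were left open.

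Such configurations are known to matter in other models. In non supersymmetric SO(10), and in its SU(2)$\times$U(1) reduction, a non-abelian ansatz gives a lighter string than the abelian one~\cite{Aryal,Ma,KLY}. For the metastable strings of SU(2) theories, recent numerical work found core condensates which lower the tension, by 5\% and 12\% in the benchmark cases~\cite{BGM,CIS,BGHM}. It is also known that strings become thick and light along a flat direction~\cite{Penin,Yung,Evlampiev,Cui,Ievlev}. In particular, Yung obtained with a radial ansatz a tension inversely proportional to the logarithm of the vector to scalar mass ratio~\cite{Yung}. Finally, SUSY left-right models contain doubly charged scalars with masses of order $M^2/m$~\cite{AMS,Chacko}.

We show that these scalars make Yung's mechanism operate in the model of Ref.~\cite{Allys2}, although the SM singlet which forms the abelian string is not light. For the SSB scheme solved numerically in that paper, the lowest energy per unit length $U_*$ in the string sector obeys
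\begin{equation}
\label{main}
U_*=\frac{\pi^3M^2}{4\ln(m/M)}\,[1+o(1)],\qquad \frac mM\to\infty,
\end{equation}
at fixed nonzero couplings. The relative correction to the toy model therefore tends to $-1$, rather than to $0$. The main step is a lower bound which holds for arbitrary configurations of all the gauge and scalar fields, without rotational symmetry. To our knowledge, neither Eq.~(\ref{main}) nor such a bound has been obtained before.

Section~\ref{model} presents the model and defines $U_*$. The abelian strings are bounded in Sec.~\ref{abelian}. We build lighter strings in Sec.~\ref{upper}, and prove in Sec.~\ref{lower} that they are optimal at leading order. The mass spectrum needed in this proof is derived in the Appendix. The whole analysis is classical.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{SO(10) GUT and SSB scheme}
\label{model}

\subsection{Field content and tensor formulation}

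The gauge group is $G=\mathrm{Spin}(10)$, and the scalars are $\phi=(\Phi,\Sigma,\bar\Sigma,S)$. The field $\Phi$ is a complex four-form on $\mathbb R^{10}$, $\Sigma$ and $\bar\Sigma$ are five-forms of opposite duality, and the inflaton $S$ is a singlet. We take the monomials $e_{i_1\dots i_k}$ orthonormal, and write $\langle\,,\rangle$ for the complex bilinear product and $|\cdot|$ for the Hermitian norm. With $\iota_i$ the contraction with $e_i$, let
\begin{equation}
\Phi\circ\Xi=\sum_{i<j}(\iota_j\iota_i\Phi)\wedge(\iota_j\iota_i\Xi).
\end{equation}
The real symmetric operator $e_{ijkl}\circ$ acts as the Hodge star of the plane $(ijkl)$ on monomials with exactly two indices in this plane, and annihilates the others. The superpotential of Ref.~\cite{Allys2} then reads
\begin{equation}
\label{W}
W=\frac m2\langle\Phi,\Phi\rangle+\frac{\hat\lambda}3\langle\Phi,\Phi\circ\Phi\rangle
+\langle\bar\Sigma,(m_\Sigma+\hat\eta\,\Phi\circ)\Sigma\rangle
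+\kappa S\left(\langle\bar\Sigma,\Sigma\rangle-M^2\right),
\end{equation}
with $\hat\lambda=\lambda/(6\sqrt6)$ and $\hat\eta=\eta/(10\sqrt6)$. The couplings $\lambda$ and $\eta$ are complex and nonzero, while $m$, $M$, $\kappa$ and the gauge coupling $g$ are positive. The potential is
\begin{equation}
V=|\partial W|^2+\frac12\sum_aD^aD^a,\qquad D^a=-g\,\phi^\dagger\tau^a\phi .
\end{equation}
We do not assume that the $D$-terms vanish.

Let $\omega_a=e_{2a-1,2a}$ and $z_a=(e_{2a-1}+ie_{2a})/\sqrt2$ for $a=1,\dots,5$, and let $h_a$ be the Cartan generator under which $z_a$ has charge one. The third generator of SU(2)$_R$ is $J_3=(h_1+h_2)/2$, and $B-L=2(h_3+h_4+h_5)/3$. Omitting wedge symbols, we set
\begin{equation}
\Omega=\omega_3\omega_4+\omega_3\omega_5+\omega_4\omega_5,\qquad
\Omega_b=(\omega_1+\omega_2)(\omega_3+\omega_4+\omega_5),\qquad
\hat\sigma=\bar z_1\bar z_2z_3z_4z_5 .
\end{equation}
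Besides $S$, the normalized SM singlets are $\Phi=p\,\omega_1\omega_2+a\,\Omega/\sqrt3+b\,\Omega_b/\sqrt6$, $\Sigma=\sigma\hat\sigma$ and $\bar\Sigma=\bar\sigma\hat\sigma^*$.

\subsection{Fields singlet under SU(3)$_C\times$SU(2)$_L$}

We will need the larger sector invariant under SU(3)$_C\times$SU(2)$_L$. It is obtained by completing $b$, $\sigma$ and $\bar\sigma$ into SU(2)$_R$ triplets $\mathbf b$, $\Delta_R$ and $\bar\Delta_R$. We use Cartesian components, with $(J_k)_{ij}=-i\epsilon_{kij}$. In this sector,
\begin{align}
\label{WR}
W={}&\frac m2(p^2+a^2+\mathbf b^2)+\lambda\left[\frac{a^3}{27\sqrt2}+\left(\frac a{9\sqrt2}+\frac p{6\sqrt6}\right)\mathbf b^2\right]-\kappa M^2S\nonumber\\
&+\bar\Delta_R\cdot\left[m_\Sigma+\kappa S+\frac\eta{10}\left(\frac p{\sqrt6}+\frac a{\sqrt2}+\mathbf b\cdot\mathbf J\right)\right]\Delta_R .
\end{align}
Since $J_3\hat\sigma=-\hat\sigma$, this reduces on the SM singlets to the expression of Ref.~\cite{Allys2}. For fields in this sector, the $F$- and $D$-terms charged under SU(3)$_C\times$SU(2)$_L$ vanish by symmetry.

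\subsection{SSB scheme and topological defects}

Two SSB schemes were retained in Refs.~\cite{Cacciapaglia,Allys2}. We study the one used for the numerical solutions of Ref.~\cite{Allys2}, whose first step is
\begin{equation}
\Phi_0=-\frac m{2\hat\lambda}\,\Omega .
\end{equation}
The stabilizer $G'$ of $\Phi_0$ has two connected components. One is $3_C2_L2_R1_{B-L}$, and the other exchanges left and right.

In the final vacuum $\phi_v$, one has $\sigma=\bar\sigma=M$. The other singlets take values $p_1$, $a_1$, $b_1$ and $S_1$ which cancel all the $F$-terms. The Hessian of $W$ in $(p,a,b)$ at $\Phi_0$ is $\mathrm{diag}(m,-m,-m)$. Hence, up to relative corrections of order $\eta\lambda M^2/m^2$,
\begin{equation}
\label{shift}
\Phi_v-\Phi_0=\mu\,(-\omega_1\omega_2+\Omega-\Omega_b),\qquad
\mu=\frac{\hat\eta M^2}m,\qquad b_1=-\frac{\eta M^2}{10m}.
\end{equation}

The unbroken group is $H=G_{\rm SM}\times\mathbf Z_2$, so the vacuum manifold $\mathcal V=G\phi_v\simeq G/H$ has $\pi_1(\mathcal V)=\mathbf Z_2$. A closed loop $e^{i\theta\tau}\phi_v$ is non contractible if $e^{2\pi i\tau}$ acts as $-1$ on the SM singlet of the $\mathbf{16}$, since this element then lies outside $G_{\rm SM}$.

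A static configuration independent of $z$ has energy per unit length
\begin{equation}
\label{U}
U=\int d^2x\left[\frac{\mathrm{Tr}\,\mathcal B^2}{2g^2}+|D_1\phi|^2+|D_2\phi|^2+V\right].
\end{equation}
Here $D_i=\partial_i-i\mathcal A_i$, $\mathcal B$ is the curvature of $\mathcal A$, and the trace is taken in the $\mathbf{10}$. Let $d(\phi)$ be the Euclidean distance from $\phi$ to $\mathcal V$. We call a \emph{string} any continuous, piecewise smooth configuration of finite energy such that $d(\phi)\to0$ at infinity, and such that $\phi$ follows a non contractible loop of $\mathcal V$ on large circles. We define $U_*$ as the infimum of $U$ over all strings.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Abelian cosmic strings}
\label{abelian}

The ansatz of Ref.~\cite{Allys2} has $\sigma=\bar\sigma^*=f(r)e^{i\theta}$, $\mathcal A=[1-Q(r)]\tau_{\rm str}\,d\theta$, and radial profiles for $p$, $a$, $b$ and $S$. We take $\tau_{\rm str}=(-h_1-h_2+h_3+h_4+h_5)/5$, which is orthogonal to the hypercharge and has the trace $\mathrm{Tr}\,\tau_{\rm str}^2=2/5$ used there. Let $U_{\rm ab}$ be the lowest energy within this ansatz. The toy-model energy is\footnote{The factor $2$ in the angular term follows from Eq.~(\ref{U}), since both $\Sigma$ and $\bar\Sigma$ wind. It does not appear in the reduced Lagrangian of Ref.~\cite{Allys2}.}
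\begin{equation}
\label{toy}
U_0(\kappa)=\inf_{f,Q}\,2\pi\int r\,dr\left[2f'^2+\frac{2f^2Q^2}{r^2}+\frac{Q'^2}{5g^2r^2}+\kappa^2(f^2-M^2)^2\right],
\end{equation}
where $(f,Q)$ goes from $(0,1)$ at the origin to $(M,0)$ at infinity.

The remaining terms of the energy are non negative, so $U_{\rm ab}\ge U_0(\kappa)$. Conversely, let us freeze $p$, $a$, $b$ and $S$ at their vacuum values. Then $F_\sigma=F_{\bar\sigma}=0$ and
\begin{equation}
(F_p,F_a,F_b)=\frac\eta{10}\left(\frac1{\sqrt6},\frac1{\sqrt2},-1\right)(f^2-M^2).
\end{equation}
We recover the functional (\ref{toy}), with $\kappa^2$ replaced by $\kappa'^2=\kappa^2+|\eta|^2/60$. Shrinking a profile by a factor $(\kappa'/\kappa)^{1/2}$ leaves the gradient terms unchanged, multiplies the magnetic term by $\kappa'/\kappa$, and divides the potential term by $\kappa'/\kappa$. Thus $U_{\rm ab}\le U_0(\kappa')\le(\kappa'/\kappa)U_0(\kappa)$.

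Finally, following Bogomolny~\cite{Bogomolny}, we apply $A^2+B^2\ge2|AB|$ to the first two and to the last two terms of Eq.~(\ref{toy}). The bracket is then at least $2\vartheta\,[(f^2-M^2)Q]'/r$, with $\vartheta=\min\{1,\kappa/(\sqrt5g)\}$. Altogether,
\begin{equation}
\label{abelianbounds}
4\pi M^2\min\left\{1,\frac\kappa{\sqrt5\,g}\right\}\le U_0\le U_{\rm ab}\le U_0\sqrt{1+\frac{|\eta|^2}{60\kappa^2}} .
\end{equation}
These bounds hold for all parameters and in both SSB schemes. They turn the estimate $\delta U/U_0\simeq\eta^2/(60\kappa^2)$, found at large $\kappa$ in Ref.~\cite{Allys2}, into the general inequality $0\le\delta U/U_0\le|\eta|^2/(120\kappa^2)$ for $\delta U=U_{\rm ab}-U_0$. They also show that $U_{\rm ab}$ stays of order $M^2$ when $m\to\infty$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-abelian cosmic strings}
\label{upper}

\subsection{Ansatz and potential}

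We now build strings in which $\langle\bar\Sigma,\Sigma\rangle=M^2$ everywhere, including the core. Their angular structure is that of Refs.~\cite{Aryal,Ma}, and their logarithmic radial profile follows Refs.~\cite{Yung,Evlampiev}. Let $\mathbf n_1=(0,0,1)$, $\mathbf n_2=e^{i\theta J_3}(1,0,0)$ and $\mathbf n_3=\mathbf n_2\times\mathbf n_1$, which form a real orthonormal frame. We keep $p$, $a$ and $S$ at their exact vacuum values, and take
\begin{equation}
\label{ansatz}
\left\{
\begin{array}{l}
\Delta_R=\bar\Delta_R^*=M(\cos\gamma\;\mathbf n_1+i\sin\gamma\;\mathbf n_2),\\[3pt]
\mathbf b=b_1\sin2\gamma\;\mathbf n_3,\\[3pt]
\mathcal A=\min\{1,r^2/R_1^2\}\,J_3\,d\theta .
\end{array}
\right.
\end{equation}
The angle $\gamma(r)$ is $0$ for $r\le R_1$ and $\pi/4$ for $r\ge R_2$. In between,
\begin{equation}
\gamma=\frac\pi{4L}\ln\frac r{R_1},\qquad L=\ln\frac{R_2}{R_1}.
\end{equation}
For $r\le R_1$ the scalars are constant and annihilated by $J_3$. For $r\ge R_2$ they lie in $\mathcal V$, and follow a loop generated by $J_3$. This loop is non contractible, because $e^{2\pi iJ_3}$ acts as $-1$ on SU(2)$_R$ doublets.

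The potential can be computed exactly. The $D$-terms of $\Sigma$ and $\bar\Sigma$ cancel, and those of $\Phi$ vanish because $\mathbf b^*\times\mathbf b=0$. Clearly $F_S=0$. Moreover,
\begin{equation}
\label{spin}
\bar\Delta_R\cdot\mathbf J\Delta_R=-M^2\sin2\gamma\;\mathbf n_3,\qquad(\mathbf n_3\cdot\mathbf J)^2\Delta_R=\Delta_R .
\end{equation}
By Eq.~(\ref{WR}), $F_{\mathbf b}$ is then $\sin2\gamma\,\mathbf n_3$ times the vacuum value of $F_b$, and vanishes. Subtracting the vacuum equations from the other $F$-terms gives
\begin{equation}
F_p=-\frac{\lambda b_1^2}{6\sqrt6}\cos^22\gamma,\qquad
F_a=-\frac{\lambda b_1^2}{9\sqrt2}\cos^22\gamma,\qquad
F_{\bar\Delta_R}=\frac{\eta b_1}{10}(1+\sin2\gamma\;\mathbf n_3\cdot\mathbf J)\Delta_R .
\end{equation}
From Eq.~(\ref{spin}), $|F_{\bar\Delta_R}|^2=|\eta b_1|^2M^2\cos^2(2\gamma)/100$, and $F_{\Delta_R}$ has the same norm. Therefore
\begin{equation}
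\label{V0}
V\le V_0\cos^22\gamma,\qquad V_0=\frac{|\eta b_1|^2M^2}{50}+\frac7{648}|\lambda|^2|b_1|^4 .
\end{equation}
Note that $\kappa$ has dropped out.

\subsection{Upper bound on the energy per unit length}

The angular covariant derivatives vanish everywhere. The radial ones give an energy density at most $2v^2\gamma'^2$, with
\begin{equation}
v^2=M^2+2|b_1|^2 .
\end{equation}
For $r<R_2$ we have $\cos2\gamma\le\pi\ln(R_2/r)/(2L)$, and the integral of $\ln^2(R_2/r)$ over this disk is $\pi R_2^2/2$. The magnetic field is $2J_3/R_1^2$ in the core and zero outside, with $\mathrm{Tr}\,J_3^2=1$. Adding the three contributions,
\begin{equation}
U\le\frac{\pi^3v^2}{4L}+\frac{\pi^3V_0R_2^2}{8L^2}+\frac{2\pi e^{2L}}{g^2R_2^2}.
\end{equation}
Minimizing over $R_2$ yields
\begin{equation}
U\le\frac{\pi^3v^2}{4L}\left(1+\frac{4\sqrt{V_0}}{\pi gv^2}\,e^L\right).
\end{equation}
We choose $L=1+w$, with $w>0$ such that the last term in the parentheses equals $1/w$. This gives, for all values of the parameters,
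\begin{equation}
\label{upperbound}
U_*\le\frac{\pi^3v^2}{4w},\qquad we^w=\frac{\pi gv^2}{4e\sqrt{V_0}} .
\end{equation}

At large $m/M$, Eq.~(\ref{shift}) gives $v\simeq M$ and $we^w\simeq20.4\,gm/(|\eta|^2M)$. Hence $w/\ln(m/M)\to1$, which proves the upper half of Eq.~(\ref{main}). The radii are $R_1\simeq4w/(\pi gM)$ and $R_2\simeq\sqrt2/m_{++}$, where $m_{++}=|\eta|^2M^2/(50m)$ is the mass of the doubly charged scalar.

\subsection{Comparison with the abelian string, toy-model limit}

The effect is already large in the range of parameters explored in Ref.~\cite{Allys2}. For $g=\lambda=1$ and any $\kappa\ge1$, Eq.~(\ref{abelianbounds}) gives $U_{\rm ab}\ge5.6M^2$, whereas Eq.~(\ref{upperbound}) gives
\begin{equation}
\begin{array}{c|ccc}
(m/M,\ \eta)&(2,\ 1)&(10,\ 1)&(10,\ 0.1)\\ \hline
U_*/M^2&\ \le2.9\ &\ \le2.0\ &\ \le1.0\
\end{array}
\end{equation}
The first column, with $\kappa=1$, is a case where the profiles $f$ and $Q$ of Ref.~\cite{Allys2} cannot be told apart from those of the toy model.

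The limit $\eta\to0$ at fixed $m/M$ is also instructive. There $U_{\rm ab}\to U_0$ by Eq.~(\ref{abelianbounds}), but $V_0=O(|\eta|^4)$, so that $U_*\to0$. The toy model is recovered in this limit only when the abelian ansatz is imposed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower bound without ansatz}
\label{lower}

\subsection{Dimensionless model and distances in field space}

We set $M=1$ and $m=1/\varepsilon$, with $\lambda$, $\eta$, $\kappa$ and $g$ fixed. The mass $m_\Sigma$ is arbitrary, since a shift of $S$ removes it. We fix a small $\delta>0$, and all the statements below hold for $\varepsilon$ small enough, depending on $\delta$. The positive constants $C$, $C_\delta$ and $c_\delta$ do not depend on $\varepsilon$ or on the configuration.

In the ansatz (\ref{ansatz}), the fields $\Sigma$ and $\bar\Sigma$ travel a distance
\begin{equation}
d_*=\sqrt2\,\frac\pi4
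\end{equation}
between infinity and the core. We will show that any light string has to travel almost as far. It must do so on a region of area at least of order one, and come back close to the vacuum within an area of order $\varepsilon^{-2}$.

Let $X=(\Sigma+\bar\Sigma^*)/2$ and $Y=(\Sigma-\bar\Sigma^*)/2$. Then $|d\Sigma|^2+|d\bar\Sigma|^2=2|dX|^2+2|dY|^2$ and $\mathrm{Re}\langle\bar\Sigma,\Sigma\rangle=|X|^2-|Y|^2$. Using $V\ge|F_S|^2$, we obtain
\begin{equation}
\label{X}
|dX|\le\frac{|d\phi|}{\sqrt2},\qquad|X|^2\ge1-\frac{\sqrt V}\kappa .
\end{equation}
On the set $\mathcal K=\{|X|\ge1-\delta\}$, let $\rho(\phi)$ be the infimum of the lengths of the paths joining $\phi$ to $\mathcal V$ within $\mathcal K$. This function is gauge invariant, and $\rho\ge d$. If $d\le\delta$, the segment to the nearest vacuum lies in $\mathcal K$, so that $\rho=d$.

We need only one other property of the potential, which is proved in the Appendix:
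\begin{equation}
\label{barrier}
V(\phi)\ge c_\delta\,\varepsilon^2\qquad\text{if}\quad\delta/2\le d(\phi)\le\delta .
\end{equation}

\subsection{Projection on the vacuum manifold}
\label{projection}

Consider a point with $d(\phi)<2$ and $X\ne0$. The orbit $G\Phi_0$ is a fixed compact manifold dilated by $1/\varepsilon$, and $\Phi$ is at a bounded distance from it. So $\Phi$ has a unique nearest point $k\Phi_0$ on this orbit. The element $k$ is defined up to $G'$, and can be chosen locally with $|dk|\le C\varepsilon|d\Phi|$. For $\phi_v$ we can take $k=1$, because $\Phi_v-\Phi_0$ is a color singlet while all the directions tangent to the orbit are colored.

Let $\psi(\phi)$ be the angle between $k^{-1}X$ and the orbit $G'\hat\sigma\simeq G'/H$. It is gauge invariant and vanishes on $\mathcal V$. By Eq.~(\ref{X}),
\begin{equation}
\label{dpsi}
|d\psi|\le\left(\frac1{\sqrt2\,|X|}+C\varepsilon\right)|d\phi| .
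\end{equation}

The orbit $G'\hat\sigma$ consists of the vectors $(\mathbf n_1+i\mathbf n_2)/\sqrt2$ of the triplet $\Delta_R$, with $\mathbf n_1$ and $\mathbf n_2$ real and orthonormal, and of their mirror images in the SU(2)$_L$ triplet $\Delta_L$ of the $\mathbf{126}$. Let $X_R$ and $X_L$ be the components of $k^{-1}X$ in these triplets. Let $\nu_1\ge\nu_2$ be the singular values of the $3\times2$ matrix $(\mathrm{Re}X_R,\mathrm{Im}X_R)$. The largest real overlap of $X_R$ with the right-handed part of the orbit is $(\nu_1+\nu_2)/\sqrt2$. It is reached when $(\mathbf n_1,\mathbf n_2)$ is the polar factor of this matrix, which is unique and smooth as long as $\nu_2>0$.

Suppose that $\psi<\pi/4$, and for definiteness that this angle is reached in the right-handed part. Since $\nu_1\le|X|$ and $|X_R|\ge|X|\cos\psi$, we have
\begin{equation}
\label{unique}
\nu_2\ge(\sqrt2\cos\psi-1)|X|>0,\qquad|X_L|\le|X|\sin\psi<|X|\cos\psi .
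\end{equation}
The nearest point $k'\hat\sigma$ of the whole orbit is then unique. The formula
\begin{equation}
\Pi(\phi)=kk'H
\end{equation}
thus defines a smooth $G$-equivariant map from $\mathcal T=\{d<2,\ X\neq0,\ \psi<\pi/4\}$ to $G/H$. On $\mathcal V$, it is the natural identification. We give $G/H$ an invariant metric independent of $\varepsilon$.

Now let $\rho(\phi)\le(1-2\delta)d_*$. We integrate Eq.~(\ref{dpsi}) along almost minimizing paths, which stay in $\{d<2\}$ since $d_*<2$. As $(1-2\delta)/(1-\delta)<1-\delta$, we get $\psi(\phi)\le(1-\delta)\pi/4$. On the ball of radius $\delta/8$ around $\phi$, we have $|d\psi|\le2|d\phi|$, and so $\psi\le\pi/4-\delta/2$. The inequalities (\ref{unique}) hold there with a uniform margin. We conclude that
\begin{equation}
\label{ball}
\begin{array}{c}
\text{if }\rho(\phi)\le(1-2\delta)d_*\text{, the ball of radius $\delta/8$ around $\phi$ lies in }\mathcal T,\\
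\text{and $\Pi$ is $C_\delta$-Lipschitz on this ball.}
\end{array}
\end{equation}

\subsection{Reduction to a grid}

A string must leave $\mathcal T$ somewhere. This is not yet an energy bound, since in two dimensions a field can make a large excursion near a point at an arbitrarily small cost. We therefore work on a grid chosen by averaging, as is customary for Sobolev maps~\cite{White}.

It is enough to consider strings with $U\le\pi^3/\ln(1/\varepsilon)$, so that $U$ is as small as we wish. For each edge $e$ of a square grid of unit spacing, let
\begin{equation}
K_e=\int_e|D_\parallel\phi|^2,\qquad P_e=\int_eV,
\end{equation}
where $D_\parallel$ is the covariant derivative along the edge. The average of $\sum_e(K_e+P_e/2)$ over the translations of the grid is exactly the scalar part of Eq.~(\ref{U}). We can thus choose the grid so that
\begin{equation}
\label{grid}
\sum_e\left(K_e+\frac{P_e}2\right)\le U .
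\end{equation}

After parallel transport, $\phi$ describes along an edge a path of length at most $\sqrt{K_e}\le\sqrt U$. Each edge also contains a point where $V\le2U$. Equation~(\ref{X}) then shows that $\phi\in\mathcal K$ on the whole grid. The grid is connected and reaches the vacuum at infinity, so $\rho$ is finite on it. It varies by at most $\sqrt{K_e}$ along an edge, and by at most $2\sqrt U$ on the boundary of a cell.

\subsection{Topological constraint}

We claim that some vertex of the grid satisfies
\begin{equation}
\label{vertex}
\rho\ge(1-3\delta)d_* .
\end{equation}
Suppose that none does. Then (\ref{ball}) applies at every point of the grid.

In a given cell, take the axial gauge where $\mathcal A_2=0$, and $\mathcal A_1=0$ on the lower edge. Only the upper edge contributes to the parallel transport $T(s)$ along the boundary, with $s$ the arclength from a vertex. On this edge,
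\begin{equation}
\int|\mathcal A_1|\,dx_1\le\int_{\rm cell}|\mathcal B|\,d^2x\le g\sqrt{2U},
\end{equation}
so $T(s)$ stays within $C\sqrt U$ of the identity. Write $\phi(s)=T(s)\tilde\phi(s)$. The path $\tilde\phi$ has length at most $2\sqrt U<\delta/8$, and remains in a ball given by (\ref{ball}). By equivariance, the closed loop
\begin{equation}
\Pi(\phi(s))=T(s)\,\Pi(\tilde\phi(s))
\end{equation}
has diameter at most $C_\delta\sqrt U$ in the fixed compact manifold $G/H$. For small $U$, it is contractible. This remains true in the original gauge, because the change of gauge is defined on the whole cell.

The map $\Pi(\phi)$ therefore extends continuously from the grid to every cell. Its restriction to the boundary of an arbitrarily large square is then contractible, which contradicts the definition of a string. This proves Eq.~(\ref{vertex}).

\subsection{Energy per unit length}

Cut each cell along a diagonal, and let $u$ be the piecewise linear function equal to $\rho$ at the vertices. It tends to zero at infinity. Each triangle contributes to $\int|\nabla u|^2$ half the sum of the squared differences of $\rho$ along its two legs, and each edge is a leg of two triangles. Thus
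\begin{equation}
\label{dirichlet}
\int|\nabla u|^2d^2x\le\sum_eK_e\le U .
\end{equation}
Let $\alpha(t)$ be the area of $\{u>t\}$. Among plane condensers with given inner and outer areas, concentric circles have the smallest capacity~\cite{Polya}. For $0<t_1<t_2$ with $\alpha(t_2)>0$, this means that
\begin{equation}
\label{capacity}
\int|\nabla u|^2d^2x\ge\frac{4\pi(t_2-t_1)^2}{\ln[\alpha(t_1)/\alpha(t_2)]} .
\end{equation}

The inner area is controlled by Eq.~(\ref{vertex}). On a cell adjacent to this vertex, $u>(1-4\delta)d_*$, so that
\begin{equation}
\label{inner}
\alpha\big((1-4\delta)d_*\big)\ge1 .
\end{equation}
The outer area is controlled by the potential. If a cell meets $\{5\delta/8<u\le7\delta/8\}$, then $\delta/2\le\rho\le\delta$ on its four edges, where consequently $\rho=d$. By Eqs.~(\ref{barrier}) and~(\ref{grid}), there are at most $U/(c_\delta\varepsilon^2)$ such cells. In addition, Eqs.~(\ref{dirichlet}) and~(\ref{capacity}) give $\alpha(5\delta/8)\ge2\alpha(7\delta/8)$ for small $U$. Hence
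\begin{equation}
\label{outer}
\alpha(\delta)\le\alpha(7\delta/8)\le\alpha(5\delta/8)-\alpha(7\delta/8)\le\frac1{c_\delta\varepsilon^2}.
\end{equation}
Inserting Eqs.~(\ref{inner}) and~(\ref{outer}) in Eq.~(\ref{capacity}), we obtain
\begin{equation}
U\ge\frac{4\pi\left[(1-4\delta)d_*-\delta\right]^2}{2\ln(1/\varepsilon)-\ln c_\delta}.
\end{equation}
Letting first $\varepsilon\to0$ and then $\delta\to0$, we find $\liminf U_*\ln(1/\varepsilon)\ge2\pi d_*^2=\pi^3/4$. Together with Eq.~(\ref{upperbound}), this proves Eq.~(\ref{main}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion and discussion}

We determined the lowest energy per unit length of the strings of a complete SO(10) SUSY GUT, at leading order in the hierarchy between its two scales. The result is independent of all the couplings. Its coefficient is fixed by the angle $\pi/4$ through which the Higgs field must turn before it can carry the $\mathbf Z_2$ flux. The lower bound shows that no other condensate and no departure from rotational symmetry can reduce this coefficient.

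The abelian string keeps a tension of order $M^2$, so it is not the lightest string in the hierarchical regime. If the network relaxes to the lightest strings, an observational bound on $U$ allows a larger $M$ than the toy model suggests. These strings are also much wider, since the configuration (\ref{ansatz}) extends over the Compton length of the doubly charged scalar.

The convergence in Eq.~(\ref{main}) is slow, and we do not claim that it is uniform in the couplings. At a given point of parameter space, one should use the bounds (\ref{abelianbounds}) and~(\ref{upperbound}). We have not shown that the infimum $U_*$ is reached, nor determined whether the abelian string is a local minimum. In the second SSB scheme, through $3_C2_L1_R1_{B-L}$, both explicit bounds remain valid, but $b_1$ is of order $m/\lambda$ and Eq.~(\ref{upperbound}) gives no suppression. Radiative corrections, SUSY breaking, and the walls associated with the left-right exchange in $G'$~\cite{KLS} lie outside our analysis.

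%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Intermediate calculations}

We prove Eq.~(\ref{barrier}), in the units of Sec.~\ref{lower}.

\subsection{Heavy and light fields}

The operator $\Omega\circ$ acts only on the last six indices. It vanishes on $\Lambda^k(\mathbb R^6)$ for $k=0,1,5,6$. Its other eigenvalues can be read on one vector of each color multiplet, and are the same for conjugate multiplets:
\begin{equation}
\begin{array}{c|lll}
&\text{singlet}&\text{triplet}&\text{octet or sextet}\\ \hline
k=2&\omega_3+\omega_4+\omega_5:\ 2\quad&z_3z_4:\ 1&z_3\bar z_4:\ -1\\
k=3&z_3z_4z_5:\ 3&(\omega_3+\omega_4)z_5:\ 1\quad&z_3z_4\bar z_5:\ -1\\
k=4&\Omega:\ 2&z_3z_4\omega_5:\ 1&z_3\bar z_4\omega_5:\ -1
\end{array}
\end{equation}
Let $\varphi=\Phi-\Phi_0$ and $\mathcal S=m_\Sigma+\kappa S-3\hat\eta m/(2\hat\lambda)$. Up to a constant, Eq.~(\ref{W}) becomes
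\begin{align}
\label{Wexp}
W={}&\frac m2\langle\varphi,(1-\Omega\circ)\varphi\rangle+\frac{\hat\eta m}{2\hat\lambda}\langle\bar\Sigma,(3-\Omega\circ)\Sigma\rangle+\mathcal S\left(\langle\bar\Sigma,\Sigma\rangle-1\right)\nonumber\\
&+\frac{\hat\lambda}3\langle\varphi,\varphi\circ\varphi\rangle+\hat\eta\langle\bar\Sigma,\varphi\circ\Sigma\rangle .
\end{align}
The massless components of $\Sigma$ are $\Delta=(\Delta_R,\Delta_L)$. Those of $\varphi$ are the color triplets and antitriplets with $k=4$, $3$ and $2$. The first two sets form the $6+24$ complex Goldstone directions $\xi$ of $G/G'$. The last one consists of an SU(2)$_R$ triplet $\chi_R$ and an SU(2)$_L$ triplet $\chi_L$, both with $B-L=4/3$, and of their conjugates. We call $q=(\Delta,\bar\Delta,\chi,\bar\chi)$ the light fields, and $y$ the massive components. This list of light fields agrees with Ref.~\cite{Bajc}.

The first two terms of Eq.~(\ref{Wexp}) have the form $y\cdot\mathcal My/(2\varepsilon)$, with $\mathcal M$ invertible and independent of $\varepsilon$. There is no coupling $qqq$ or $\xi qq$. Indeed, color forbids $\chi\Delta\bar\Delta$ and $\xi\Delta\bar\Delta$. The bidoublets in $\xi$ cannot couple to two fields of integer isospin, and three charges $B-L=\pm4/3$ cannot add up to zero. The part of the second line of Eq.~(\ref{Wexp}) which is at least quadratic in $q$ is therefore $y\cdot j(q)$, with $j$ quadratic. We define
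\begin{equation}
W_{\rm eff}(q,\zeta)=\zeta\,(\bar\Delta\cdot\Delta-1)-\frac12\,j(q)\cdot\mathcal M^{-1}j(q),
\end{equation}
where $\zeta$ stands for $\mathcal S/\varepsilon$. This function is $G'$-invariant and independent of $\varepsilon$. The vacuum corresponds to its critical point $q_0$, where $\Delta=\bar\Delta^*=\hat\sigma$ and $\chi=\bar\chi=0$.

\subsection{Masses of the light fields}

We show that the Hessian of $W_{\rm eff}$ at $q_0$ is degenerate only along the three complex gauge directions. These are $\sigma/\bar\sigma$ and the $J_3=0$ components of $\Delta_R$ and $\bar\Delta_R$. The remaining singlets, $\zeta$ and $\sigma\bar\sigma-1$, have a Hessian of determinant $-1$. The other fields form six inequivalent SM multiplets and their conjugates, so they do not mix. Their masses, read from $\varepsilon W_{\rm eff}$, receive two contributions.

The first comes from the shift (\ref{shift}). On a product of $z_a$ and $\bar z_a$ with distinct indices, $\omega_a\omega_b\circ$ has eigenvalue $h_ah_b$. The shift thus acts as $\mu\,n(h)$, with
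\begin{equation}
n(h)=-h_1h_2+(h_3h_4+h_3h_5+h_4h_5)-(h_1+h_2)(h_3+h_4+h_5).
\end{equation}
For $\hat\sigma$ we have $n=8$, so that $\mathcal S=-8\hat\eta\mu$. The contribution to the mass is then $\hat\eta\mu(n-8)$ for $\Delta$, and $2\hat\lambda\mu n$ for $\chi$. On the $J_3=\pm1$ components of $\chi_R$ one finds $n=-4J_3$. This extends to $J_3=0$ by SU(2)$_R$ covariance, since the shift is the sum of a singlet and a triplet.

The second contribution comes from the exchange of a heavy field. Since no form has a weight with an entry $\pm2$, it exists only for the components $J_3=-1$ and $J_3=0$ of $\chi_R$. With $\hat\chi$ the unit vector of such a component, Eq.~(\ref{Wexp}) gives
\begin{equation}
\label{exchange}
-2\hat\lambda\mu\,\langle\Xi^*,(3-\Omega\circ)^{-1}\Xi\rangle,\qquad\Xi=\hat\chi^*\circ\hat\sigma .
\end{equation}
For $J_3=-1$ we have $\hat\chi^*=z_1z_2\bar z_3\bar z_4$, and $\Xi$ is the sum of the six monomials $\omega_a\omega_bz_5$, $a<b\le4$, with coefficients of modulus one. Two of them, $\omega_1\omega_2z_5$ and $\omega_3\omega_4z_5$, are SU(2)$_R$ singlets with $\Omega\circ=0$. The other four add up to a state of an SU(2)$_R$ triplet with $\Omega\circ=1$. Equation~(\ref{exchange}) gives $-2\hat\lambda\mu(2/3+4/2)=-16\hat\lambda\mu/3$.

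For $J_3=0$, only the SU(2)$_R$ triplet contributes. Its squared norm is again $4$, because the states $|1,-1\rangle|1,1\rangle$ and $|1,-1\rangle|1,0\rangle$ have spin-one projections of equal norm. Equation~(\ref{exchange}) gives $-4\hat\lambda\mu$. The total masses are
\begin{equation}
\begin{array}{c|c|c|c}
\text{field}&3_C2_L1_Y&\text{weight }h&\text{mass}/\mu\\ \hline
\Delta_R&(1,1,2)&(1,1,1,1,1)&-12\hat\eta\\
\Delta_L&(1,3,-1)&(1,-1,-1,-1,-1)&-4\hat\eta\\
\chi_L&(3,3,2/3)&(1,-1,1,1,0)&4\hat\lambda\\
\chi_R&(3,1,5/3)&(1,1,1,1,0)&-8\hat\lambda\\
\chi_R&(3,1,2/3)&(0,0,1,1,0)&-4\hat\lambda\\
\chi_R&(3,1,-1/3)&(-1,-1,1,1,0)&8\hat\lambda/3
\end{array}
\end{equation}
None of them vanishes. The first four agree with the left-right limit of the unmixed masses in Table~I of Ref.~\cite{Bajc}, and the first gives $m_{++}=|\eta|^2M^2/(50m)$.

On the imaginary gauge directions, the derivative of the $D$-terms of $G'$ is proportional to the mass matrix of the three massive vector bosons, and is invertible. The equations
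\begin{equation}
\label{flat}
\partial W_{\rm eff}=0,\qquad q^\dagger\tau^aq=0\quad\text{for the generators of }G'
\end{equation}
thus have a linearization whose kernel is exactly the tangent space to the real orbit $G'q_0$. Moreover, they fix $\zeta$ as a continuous function of $q$. It follows that there is a $\delta_0>0$ such that every solution with $\mathrm{dist}(q,G'q_0)\le\delta_0$ lies on this orbit.

\subsection{Potential near the vacuum}

Let $\delta<\min\{\delta_0,1/2\}$, and suppose that Eq.~(\ref{barrier}) fails. There is then a sequence $\varepsilon\to0$ and points $\phi$ with $\delta/2\le d(\phi)\le\delta$ at which all the $F$- and $D$-terms are $o(\varepsilon)$. We rotate each point so that $k=1$, in the notation of Sec.~\ref{projection}. The fields $q$, $y$, $\xi$ and $\mathcal S$ are then bounded, and the part of $\xi$ tangent to $G\Phi_0$ vanishes.

The $D$-terms of $G/G'$ equal $1/\varepsilon$ times an invertible linear function of the rest of $\xi$, plus bounded terms. Hence $\xi=O(\varepsilon)$. Likewise, $F_y=\mathcal My/\varepsilon+O(1)$ gives $y=O(\varepsilon)$. Inserting these estimates back in $F_y$, we get
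\begin{equation}
y=-\varepsilon\,\mathcal M^{-1}j(q)+O(\varepsilon^2).
\end{equation}
Next, $F_{\bar\Delta}=\mathcal S\Delta+O(\varepsilon)$, and $|\Delta|$ is bounded away from zero. So $\zeta=\mathcal S/\varepsilon$ is bounded. Since there is no coupling $qqq$ or $\xi qq$,
\begin{equation}
F_q=\varepsilon\,\partial_qW_{\rm eff}+O(\varepsilon^2),\qquad F_S=\kappa\,\partial_\zeta W_{\rm eff}+O(\varepsilon^2).
\end{equation}
The $D$-terms of $G'$ are those of $q$ up to $O(\varepsilon^2)$. A subsequence of $(q,\zeta)$ therefore converges to a solution of Eq.~(\ref{flat}).

Finally, a vacuum at a bounded distance from $\phi$ is obtained from $\phi_v$ by an element of $G'$, followed by a rotation of angle $O(\varepsilon)$. Hence $d(\phi)=\mathrm{dist}(q,G'q_0)+O(\varepsilon)$. The limiting solution is at a distance between $\delta/2$ and $\delta$ from $G'q_0$, which contradicts the definition of $\delta_0$. This proves Eq.~(\ref{barrier}).

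%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}
\bibitem{JRS} R.~Jeannerot, J.~Rocher and M.~Sakellariadou, Phys. Rev. D \textbf{68}, 103514 (2003).
\bibitem{Allys1} E.~Allys, \emph{Bosonic condensates in realistic supersymmetric GUT cosmic strings}, arXiv:1505.07888.
\bibitem{Allys2} E.~Allys, Phys. Rev. D \textbf{93}, 105021 (2016), arXiv:1512.02029.
\bibitem{Aryal} M.~Aryal and A.~E.~Everett, Phys. Rev. D \textbf{35}, 3105 (1987).
\bibitem{Ma} C.-P.~Ma, Phys. Rev. D \textbf{48}, 530 (1993), hep-ph/9211206.
\bibitem{KLY} T.~W.~B.~Kibble, G.~Lozano and A.~J.~Yates, \emph{Non-Abelian string conductivity}, hep-ph/9701240.
\bibitem{BGM} S.~Blasi, M.~Grandjean and A.~Mariotti, arXiv:2605.03003.
\bibitem{CIS} A.~Chitose, M.~Ibe and S.~Shirai, arXiv:2612.18113.
\bibitem{BGHM} S.~Blasi, M.~Grandjean, Y.~Hamada and A.~Mariotti, arXiv:2612.39439.
\bibitem{Penin} A.~A.~Penin, V.~A.~Rubakov, P.~G.~Tinyakov and S.~V.~Troitsky, Phys. Lett. B \textbf{389}, 13 (1996).
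\bibitem{Yung} A.~Yung, Nucl. Phys. B \textbf{562}, 191 (1999), hep-th/9906243.
\bibitem{Evlampiev} K.~Evlampiev and A.~Yung, Nucl. Phys. B \textbf{662}, 120 (2003), hep-th/0303047.
\bibitem{Cui} Y.~Cui, S.~P.~Martin, D.~E.~Morrissey and J.~D.~Wells, Phys. Rev. D \textbf{77}, 043528 (2008).
\bibitem{Ievlev} E.~Ievlev and A.~Yung, \emph{Non-Abelian strings in $\mathcal N=1$ supersymmetric QCD}, arXiv:1704.03047.
\bibitem{AMS} C.~S.~Aulakh, A.~Melfo and G.~Senjanovi\'c, Phys. Rev. D \textbf{57}, 4174 (1998).
\bibitem{Chacko} Z.~Chacko and R.~N.~Mohapatra, Phys. Rev. D \textbf{58}, 015003 (1998).
\bibitem{Cacciapaglia} G.~Cacciapaglia and M.~Sakellariadou, Eur. Phys. J. C \textbf{74}, 2779 (2014).
\bibitem{Bogomolny} E.~B.~Bogomolny, Sov. J. Nucl. Phys. \textbf{24}, 449 (1976).
\bibitem{White} B.~White, Acta Math. \textbf{160}, 1 (1988).
\bibitem{Polya} G.~P\'olya and G.~Szeg\H o, \emph{Isoperimetric Inequalities in Mathematical Physics} (Princeton University Press, 1951).
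\bibitem{KLS} T.~W.~B.~Kibble, G.~Lazarides and Q.~Shafi, Phys. Rev. D \textbf{26}, 435 (1982).
\bibitem{Bajc} B.~Bajc, A.~Melfo, G.~Senjanovi\'c and F.~Vissani, Phys. Rev. D \textbf{70}, 035007 (2004), hep-ph/0402122.
\end{thebibliography}

\end{document}
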